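\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title[Renormalization of the hierarchical Kuramoto model]
{Multi-scale dynamics and exact renormalization in the hierarchical Kuramoto model}
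\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study noisy phase oscillators with Kuramoto interaction on the hierarchical lattice of order $N$, as $N\to\infty$. Garlaschelli, den Hollander, Meylahn and Zeegers conjectured that, on the time scale $N^k$, the phase of a synchronized block of $N^k$ oscillators moves like a single Kuramoto oscillator with renormalized coupling and noise. They left open both the convergence and the form of the renormalization transformation. We prove the conjecture at every level $k$ and identify the transformation: it is a composition of explicit maps acting on two parameters. It follows that synchronization persists through the whole hierarchy if the couplings satisfy $\sum_kK_k^{-1}\le1$, and is lost at a finite level if $\sum_kK_k^{-1}\ge2$. Both constants are optimal. The proof also gives the asymptotics of the low eigenvalues of the generator of a block.
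\end{abstract}

\maketitle

\section{Introduction}

\subsection{Synchronization on several scales}
A large population of noisy oscillators with strong all-to-all coupling synchronizes in a time of order one \cite{Acebron}. Since the dynamics commutes with rotations, nothing holds the common phase in place, and it keeps moving on a much longer time scale. For $N$ identical Kuramoto oscillators it performs a Brownian motion on the time scale $N$ \cite{BGP,Dahms}. On that scale the whole population looks like one noisy oscillator.

One may then couple many such populations weakly, let them synchronize, and repeat. This is the usual picture of synchronization in networks with nested communities \cite{Arenas}, and it rests on the reduction of a population to its collective phase \cite{Kawamura}. Garlaschelli, den Hollander, Meylahn and Zeegers \cite{GHMZ} turned the picture into a precise conjecture on the hierarchical lattice. The present paper proves their conjecture.

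\subsection{The hierarchical Kuramoto model}
Let $\Omega_N$ be the set of finitely supported sequences $\eta=(\eta^l)_{l\ge0}$ with values in $\{0,\dots,N-1\}$, with the distance
$d(\eta,\zeta)=\min\{k\ge0:\eta^l=\zeta^l\text{ for all }l\ge k\}$.
The ball $B_k(\eta)$ of radius $k$ is called a \emph{$k$-block}. It has $N^k$ sites and is the union of $N$ blocks of level $k-1$. Each site carries a phase $\theta_\eta\in\bbT=\bbR/2\pi\bbZ$, and
\begin{equation}\label{eq:model}
\dd\theta_\eta=\sum_{\zeta\ne\eta}\frac{K_{d(\eta,\zeta)}}{N^{2d(\eta,\zeta)-1}}\sin(\theta_\zeta-\theta_\eta)\dd t+\dd W_\eta ,
\end{equation}
where the $W_\eta$ are independent standard Brownian motions. The couplings $K_k>0$ do not depend on $N$. We assume that $\sup_kK_k^{1/k}<\infty$, which is exactly the condition for the interaction to be summable for large $N$. The drift is then Lipschitz for the supremum norm, so \eqref{eq:model} is well posed. The initial phases are independent, with a common law $\rho$ such that $\int e^{i\theta}\rho(\mathrm d\theta)\neq0$.

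In terms of the block averages $M^k_\eta=N^{-k}\sum_{\zeta\in B_k(\eta)}e^{i\theta_\zeta}$, a summation by parts gives
\begin{equation}\label{eq:model2}
\dd\theta_\eta=\sum_{k\ge1}\frac{K_{k,N}}{N^{k-1}}\Im\big(M^k_\eta e^{-i\theta_\eta}\big)\dd t+\dd W_\eta ,
\qquad K_{k,N}:=K_k-\frac{K_{k+1}}{N^2}.
\end{equation}
We write $M^k$ for the average over the $k$-block of the origin.

\subsection{The mean-field equation}
On bounded time intervals only the term $k=1$ of \eqref{eq:model2} survives as $N\to\infty$. It leads to the following equation, with $a=K_1$:
\begin{equation}\label{eq:MV}
\partial_tp_t=\tfrac12\partial_\theta^2p_t-a\,\partial_\theta\big(p_t\Im(z_1(t)e^{-i\theta})\big),
\qquad z_m(t):=\int e^{im\theta}p_t(\mathrm d\theta).
\end{equation}
A family of probability measures is a weak solution if and only if
\begin{equation}\label{eq:Fourier}
\dot z_m=\tfrac12\big(-m^2z_m+am(z_1z_{m-1}-\bar z_1z_{m+1})\big),\qquad m\in\bbZ .
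\end{equation}
Let $\ell$ be the uniform probability on $\bbT$, let $I_0(x)=\ell(e^{x\cos})$ be the modified Bessel function, and put $\Psi=I_0'/I_0$. If $j_1,j_2,\dots$ are the positive zeros of the Bessel function $J_0$, then
\begin{equation}\label{eq:product}
I_0(x)=\prod_{n\ge1}\Big(1+\frac{x^2}{j_n^2}\Big),\qquad
\frac{\Psi(x)}x=\sum_{n\ge1}\frac2{j_n^2+x^2}.
\end{equation}
Thus $\Psi(x)/x$ decreases strictly from $1/2$ to $0$, and the equation $r=\Psi(2ar)$ has a positive solution if and only if $a>1$. This solution is unique, and we call it $r(a)$. We set $r(a)=0$ for $a\le1$. The following facts are known.

\begin{proposition}[\cite{Gartner,GPP,BGP}]\label{prop:MV}
For each initial probability measure, \eqref{eq:MV} has a unique weak solution. If $a\le1$, then $z_1(t)\to0$ as $t\to\infty$. If $a>1$ and $z_1(0)\ne0$, then $z_1(t)\to r(a)e^{i\psi}$ for some $\psi\in\bbT$.
\end{proposition}

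By \eqref{eq:Fourier} we have $|\dot z_1|\le C|z_1|$, so $z_1$ never vanishes if $z_1(0)\neq0$. Hence $\arg z_1(t)$ is constant when $p_0$ is symmetric about $\arg z_1(0)$.

When $K_1>1$ we denote by $\Phi_*$ the limit phase $\psi$ for $a=K_1$ and $p_0=\rho$. For $\rho$ symmetric about its mean direction, $\Phi_*$ is that direction. One can always make $\Phi_*=0$ by a rotation.

\subsection{The multi-scale conjecture}\label{sec:conj}
Conjecture 2.1 of \cite{GHMZ} states that, if the $k$-blocks are synchronized, then $\arg M^k(N^kt)$ converges in law to the solution of
\begin{equation}\label{eq:SDE}
\dd\Phi(t)=K_{k+1}E_k\,R_{k+1}(t)\sin\big(\Phi_*-\Phi(t)\big)\dd t+D_k\dd W(t).
\end{equation}
Here $R_{k+1}(t)$ is deterministic and relaxes to the synchronization level of the $(k+1)$-blocks. The pair $(E_k,D_k)$ is the image of $(1,1)$ under an unspecified transformation that depends on $K_1,\dots,K_k$.

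The difficulty is that the block averages do not satisfy a closed system. The drift and the noise of $M^k$ involve second harmonics at all the lower levels. Moreover, the drift of $M^k$ contains terms that are large on the time scale $N^k$. They average out, but they modify the diffusion coefficient. Finally, the system starts far from equilibrium, and it must relax on $k$ successive time scales without losing its phase.

\section{Main results and strategy of proof}

\subsection{The results}
\subsubsection{The renormalization map}
Put $R_0=D_0=E_0=1$ and, for $k\ge1$,
\begin{equation}\label{eq:R}
R_k=R_{k-1}\,r\big(K_kR_{k-1}^2\big),\qquad x_k=2K_kR_{k-1}R_k .
\end{equation}
Thus $R_k=R_{k-1}\Psi(x_k)$, and $R_k>0$ if and only if $K_kR_{k-1}^2>1$. In that case define
\begin{equation}\label{eq:D}
D_k^2=\frac{D_{k-1}^2}{1-I_0(x_k)^{-2}},\qquad E_k=D_k^2R_k .
\end{equation}
Since $R_{k-1}=E_{k-1}/D_{k-1}^2$, the pair $(E_k,D_k)$ is a function of $(E_{k-1},D_{k-1})$ and $K_k$ alone.

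\subsubsection{Main result}
We equip $C((0,\infty),\bbC^2)$ with the topology of uniform convergence on compact sets.

\begin{theorem}\label{th:main}
Let $k\ge1$ be such that $R_k>0$. As $N\to\infty$, the process
$\big(M^k(N^kt),M^{k+1}(N^kt)\big)_{t>0}$ converges in law in $C((0,\infty),\bbC^2)$ to
\[
\big(R_ke^{i\Phi(t)},\,R_{k+1}(t)e^{i\Phi_*}\big)_{t>0}.
\]
The phase $\Phi$ solves \eqref{eq:SDE} with $\Phi(0)=\Phi_*$ and with the coefficients \eqref{eq:D}, and
\[
R_{k+1}(t)=R_k\,\bE\cos\big(\Phi(t)-\Phi_*\big)>0 .
\]
The law of $\Phi(t/D_k^2)$ solves \eqref{eq:MV} with $a=K_{k+1}R_k^2$. In particular $R_{k+1}(t)\to R_{k+1}$ as $t\to\infty$.
\end{theorem}

This proves the conjecture, and it identifies both the transformation and the relaxation equation. The time $t=0$ is excluded because of an initial layer, in which $|M^k|$ moves from $|\int e^{i\theta}\dd\rho|$ to $R_k$. As in the conjecture, $k$ is fixed while $N\to\infty$. We make no claim about $k\to\infty$ at fixed $N$.

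\subsubsection{Universality classes}
Following \cite{GHMZ}, a sequence $(K_k)$ is in class (1) if $R_k=0$ for some $k$. Otherwise it is in class (2) if $R_\infty:=\lim_kR_k=0$, and in class (3) if $R_\infty>0$.

\begin{proposition}\label{prop:classes}
If $R_k>0$, then
\begin{equation}\label{eq:loss}
\frac1{2K_k}<R_{k-1}^2-R_k^2<\frac1{K_k}.
\end{equation}
The sequence is in class {\rm(3)} if $\sum_kK_k^{-1}\le1$, and in class {\rm(1)} if $\sum_kK_k^{-1}\ge2$. Neither constant can be improved.
\end{proposition}

For geometric couplings the critical point is explicit.

\begin{proposition}\label{prop:geometric}
Let $K_k=K\alpha^{k-1}$ with $\alpha>1$. Define $x$ by $\Psi(x)=\alpha^{-1/2}$, and put $K_c=x\sqrt\alpha/2$. The sequence is in class {\rm(1)}, {\rm(2)} or {\rm(3)} according as $K<K_c$, $K=K_c$ or $K>K_c$. At $K=K_c$ one has $R_k=\alpha^{-k/2}$ and $D_k^2=(1-I_0(x)^{-2})^{-k}$.
\end{proposition}

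\subsection{Links with earlier work}
\subsubsection{A single population}
The Brownian motion of the phase of an isolated $1$-block is due to Dahms \cite{Dahms} and to Bertini, Giacomin and Poquet \cite{BGP}. Our $D_1$ is the coefficient of \cite{BGP}. These proofs work with the empirical measure of $N$ points on the circle. At higher levels the elementary units are blocks, whose dimension grows with $N$, and the empirical measure of their phases is not a Markov process. From \cite{BGP} and from Lu\c con and Poquet \cite{LP} we take the device of cutting the approach to synchronization into time windows and summing the phase increments against a decaying distance to equilibrium. Here that distance is a relative entropy.

\subsubsection{Hierarchical models}
Multi-scale analysis in the hierarchical mean-field limit was developed by Dawson and Greven \cite{DG} for diffusions with a linear interaction. For \eqref{eq:model}, the authors of \cite{GHMZ} replace the unknown transformation by a truncated one, which involves a second harmonic. For the truncated map they obtain class (3) when $\sum_kK_k^{-1}\le1/\sqrt2$ and class (1) when $\sum_kK_k^{-1}\ge4$. Theorem~\ref{th:main} shows that the exact transformation needs no harmonic beyond the first. A summability criterion was also found in \cite{Dahms} for a layered model with a different interaction. In equilibrium, criteria of this kind go back to Dyson \cite{Dyson}.

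\subsubsection{Spectral methods}
We decouple the blocks by an auxiliary Gaussian field. Bauerschmidt and Bodineau \cite{BB1,BB2} used this decomposition to prove functional inequalities, in particular for hierarchical models. Becker and Menegaki \cite{BM} used it to find the order of the spectral gap of the mean-field $O(n)$ model. We need the exact constant and the eigenfunctions, at every level. The use of a slow eigenfunction as the phase of a noisy oscillator was proposed by Thomas and Lindner \cite{TL}.

\subsection{Slow modes of an isolated block}\label{sec:block}
From now on $N$ is large. The constants $c,C>0$ do not depend on $N$, and limits are taken as $N\to\infty$ unless we say otherwise. For $y,z\in\bbC$ we put $\langle y,z\rangle=\Re(\bar yz)$. The dot product of gradients is bilinear, and $|\cdot|$ is the Hermitian norm.

For $\theta\in\bbT^{N^k}$ let $M(\theta)$ be the average of the $e^{i\theta_\eta}$, and let $\Phi=\arg M$, which is defined almost everywhere. An \emph{isolated $k$-block} follows \eqref{eq:model2} with the terms of level larger than $k$ removed. It is reversible for the probability $\mu_k$ defined by $\mu_0=\ell$ and
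\begin{equation}\label{eq:Gibbs}
\mu_k\propto\exp\big(NK_{k,N}|M|^2\big)\,\mu_{k-1}^{\otimes N}.
\end{equation}
We speed it up by the factor $N^k$ and call the new time \emph{block time}. With $\nabla_k=N^{k/2}(\partial_{\theta_\eta})_\eta$, its generator $L_k$ then satisfies
\[
-2\mu_k(fL_kg)=\mu_k(\nabla_kf\cdot\nabla_kg),\qquad
L_k(fg)=fL_kg+gL_kf+\nabla_kf\cdot\nabla_kg .
\]
We write $\cE_k(f)=\mu_k(|\nabla_kf|^2)$. Note that $|\nabla_kM|=1$.

Let $\theta+\alpha$ denote the configuration rotated by $\alpha$. Both $\mu_k$ and $L_k$ are invariant under rotations. Hence $\Phi$ is uniform under $\mu_k$, and $L_k$ preserves each of the orthogonal spaces
\[
\cH_m=\{f\in L^2(\mu_k):f(\theta+\alpha)=e^{im\alpha}f(\theta)\},\qquad m\in\bbZ .
\]
Let $\lambda_m$ be the lowest eigenvalue of $-L_k$ on $\cH_m$, and let $Q_m$ be a normalized eigenfunction. We take $Q_0=1$ and $Q_{-m}=\bar Q_m$. For $f\in\cH_m$, the Cauchy--Schwarz inequality gives $m^2|f|^2=|\sum_\eta\partial_{\theta_\eta}f|^2\le|\nabla_kf|^2$. Therefore
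\begin{equation}\label{eq:bare}
\lambda_m\ge m^2/2 .
\end{equation}

\begin{proposition}\label{prop:spectral}
Let $k\ge0$ be such that $R_k>0$.
\begin{enumerate}
\item[(i)] Under $\mu_k$, $|M|\to R_k$ in probability.
\item[(ii)] For all $m$, $-L_k\ge cN$ on the orthogonal complement of $Q_m$ in $\cH_m$, with $c$ independent of $m$.
\item[(iii)] For each $m$, $\lambda_m\to D_k^2m^2/2$. The eigenfunctions can be chosen so that $\|Q_m-e^{im\Phi}\|_{L^2(\mu_k)}\to0$.
\item[(iv)] For each $m$, the variables $|\nabla_kQ_m|^2$ are uniformly integrable under $\mu_k$, as $N$ varies.
\item[(v)] There is $T$, independent of $N$, such that $\|e^{TL_k}\|_{L^2(\mu_k)\to L^\infty}\le C$.
\end{enumerate}
\end{proposition}

In particular, the spectral gap of an isolated $k$-block in the original time is $(1+o(1))D_k^2/(2N^k)$.

\subsection{Reaching local equilibrium}
The spectral information can be used once the law of a block is comparable to $\mu_k$. Let $\nu_t$ be the law, at block time $t$, of an isolated $k$-block started from $\rho^{\otimes N^k}$.

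\begin{definition}\label{def:relax}
We say that \emph{level $k$ relaxes} if the following hold.
\begin{enumerate}
\item[(a)] For each $t>0$ and each sequence of sets with $\mu_k(A_N)\to0$, one has $\nu_t(A_N)\to0$.
\item[(b)] If $k\ge1$, then $\lim_{t\downarrow0}\limsup_N\nu_t\big(|M-R_ke^{i\Phi_*}|\big)=0$.
\end{enumerate}
\end{definition}

Level $0$ relaxes, since the heat kernel on $\bbT$ is bounded at positive times.

\begin{proposition}\label{prop:approach}
Let $k\ge1$ and $R_k>0$. If level $k-1$ relaxes, then level $k$ relaxes.
\end{proposition}

\subsection{Dynamics of coupled blocks}
We say that a $k$-block is \emph{forced} by an adapted complex process $h$ if, in block time, each $\theta_\eta$ has the additional drift $\Im(h(t)e^{-i\theta_\eta})$. This adds to $L_k$ the operator
\begin{equation}\label{eq:forcing}
\tfrac12\big(\bar h\,\nabla_kM+h\,\nabla_k\bar M\big)\cdot\nabla_k .
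\end{equation}
Consider $N$ blocks $\theta^1,\dots,\theta^N$ of level $k$, driven by independent Brownian motions and started from independent phases of law $\rho$. Suppose that they are all forced by
\begin{equation}\label{eq:h}
h=K_{k+1}\hat M+O(1/N),\qquad \hat M:=\frac1N\sum_{b=1}^NM(\theta^b),
\end{equation}
where the error is bounded deterministically.

\begin{proposition}\label{prop:dynamics}
Let $k\ge0$ and $R_k>0$, and suppose that level $k$ relaxes. Let $(z_m)$ solve \eqref{eq:Fourier} with $a=K_{k+1}R_k^2$, starting from $p_0=\rho$ if $k=0$ and from $p_0=\delta_{\Phi_*}$ if $k\ge1$. Then $\hat M(t)\to R_kz_1(D_k^2t)$ in probability, uniformly on compact subsets of $(0,\infty)$. If $k\ge1$, then $M(\theta^1(\cdot))$ converges in law to the process $R_ke^{i\Phi(\cdot)}$ of Theorem~\ref{th:main}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:approach} and induction, level $k$ relaxes. By \eqref{eq:model2}, the $k$-blocks contained in $B_{k+1}(0)$ are forced by
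$h=\sum_{l>k}K_{l,N}N^{k+1-l}M^l$, which has the form \eqref{eq:h}. The theorem follows from Propositions~\ref{prop:dynamics} and~\ref{prop:MV}.
\end{proof}

\subsection{Organization of the paper}
Proposition~\ref{prop:spectral} is proved in Section~\ref{sec:spectral}. It is used in Section~\ref{sec:dynamics} to prove Proposition~\ref{prop:dynamics}. Both enter the proof of Proposition~\ref{prop:approach} in Section~\ref{sec:approach}. Section~\ref{sec:map} studies the renormalization map. The appendices contain the standard inequalities that we use and a one-dimensional Poincar\'e inequality.

\section{Proof of the spectral estimates}\label{sec:spectral}
We prove Proposition~\ref{prop:spectral} by induction. For $k=0$ it holds with $Q_m=e^{im\theta}$, since each $\cH_m$ has dimension one. Fix $k\ge1$ with $R_k>0$, and assume the proposition at level $k-1$.

In this section $\mu,\nabla,R,D,M,\Phi,\lambda_m,Q_m$ refer to level $k-1$. The corresponding objects at level $k$ are $\mu_k,\nabla_k,R_k,D_k,\hat M,\hat\Phi,\hat\lambda_m,\hat Q_m$. A configuration of the $k$-block is written $\theta=(\theta^1,\dots,\theta^N)$. If $\nabla^b$ is $\nabla$ acting on $\theta^b$, then
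\begin{equation}\label{eq:grad}
|\nabla_kF|^2=N\sum_b|\nabla^bF|^2 .
\end{equation}

\subsection{A chain rule for the slow modes}
By \eqref{eq:bare}, (ii), (v) and fact (F2) of Appendix~\ref{app:tools},
\begin{equation}\label{eq:unit}
\Var_\mu(f)\le\mu(|\nabla f|^2),\qquad \Ent_\mu(f^2)\le C\mu(|\nabla f|^2).
\end{equation}
Also $\|Q_m\|_\infty\le Ce^{T\lambda_m}$ is bounded for each $m$. We will often use that the product of a uniformly integrable sequence with a bounded sequence that tends to zero in probability tends to zero in $L^1$.

The real vector field
\[
V=\Im(\bar Q_1\nabla Q_1)
\]
plays the role of the gradient of the phase. By (iv), $|V|^2$ is uniformly integrable.

\begin{lemma}\label{lem:chain}
For every smooth $f$ one has $\mu(V\cdot\nabla f)=0$. For each $m$ and each bounded function $\varphi$ on $\bbT$,
\begin{equation}\label{eq:chain}
\big\|\nabla Q_m-ime^{im\Phi}V\big\|_{L^2(\mu)}\to0,\qquad
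\mu\big(|V|^2\varphi(\Phi)\big)\to D^2\ell(\varphi).
\end{equation}
\end{lemma}

\begin{proof}
For real $f$, an integration by parts gives
\[
\mu(\bar Q_1\nabla Q_1\cdot\nabla f)=2\lambda_1\mu(f|Q_1|^2)-\mu(f|\nabla Q_1|^2).
\]
The right side is real, which proves the first assertion.

Put $A_m=e^{-im\Phi}\nabla Q_m$. By (iii), (iv) and the product rule for the generator,
\begin{align*}
\mu(A_m\cdot\bar A_l)&=\mu(Q_{l-m}\nabla Q_m\cdot\nabla Q_{-l})+o(1)\\
&=(\lambda_m+\lambda_l-\lambda_{l-m})\,\mu(Q_{l-m}Q_mQ_{-l})+o(1)\longrightarrow D^2ml .
\end{align*}
Hence $A_m-mA_1\to0$ in $L^2$. Since $A_{-1}=\bar A_1$, this gives $\Re A_1\to0$. Also $A_1-\bar Q_1\nabla Q_1\to0$ by (iv), so $A_1-iV\to0$. This proves the first limit in \eqref{eq:chain}, and shows that $\mu(|V|^2)\to D^2$. Finally $|V|^2$ is invariant under rotations, so $\mu(|V|^2\varphi(\Phi))=\mu(|V|^2)\ell(\varphi)$.
\end{proof}

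\subsection{Decoupling the sub-blocks}\label{sec:HS}
Write $K=K_{k,N}$. Let $\bQ$ be the probability on pairs $(y,\theta)$, with $y\in\bbC$, given by
\[
\bQ\propto\mathbf 1_{\{|y|\le2\}}\exp\big(-NK|y-\hat M|^2\big)\dd y\,\mu_k(\mathrm d\theta).
\]
Since $|\hat M|\le1$, the law of $\theta$ under $\bQ$ has density $1+O(e^{-cN})$ with respect to $\mu_k$, uniformly in $\theta$. Moreover
\begin{equation}\label{eq:yM}
\bQ\big(|y-\hat M|>\delta\,\big|\,\theta\big)\le Ce^{-cN\delta^2}.
\end{equation}
By \eqref{eq:Gibbs}, the conditional law of $\theta$ given $y$ is the product measure
\[
\bQ^y=(\mu^y)^{\otimes N},\qquad \mu^y=q_y\,\mu,\qquad
q_y=\frac{e^{2K\langle y,M\rangle}}{\mu(e^{2K\langle y,M\rangle})}.
\]
We have $c\le q_y\le C$. By \eqref{eq:unit}, \eqref{eq:grad} and fact (F1),
\begin{equation}\label{eq:cond}
\Var_{\bQ^y}(F)\le\frac CN\bQ^y(|\nabla_kF|^2),\qquad
\Ent_{\bQ^y}(F^2)\le\frac CN\bQ^y(|\nabla_kF|^2).
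\end{equation}

Write $y=\sqrt v\,e^{i\psi}$. Under $\bQ$ the angle $\psi$ is uniform and independent of $v$. The law of $v$ is
\[
\pi\propto\mathbf 1_{[0,4]}(v)e^{-Nu_N(v)}\dd v,\qquad
u_N(v)=Kv-\log\mu\big(I_0(2K|M|\sqrt v)\big).
\]
Since $I_0(\sqrt{\,\cdot\,})$ is entire, (i) shows that $u_N$ converges in $C^2([0,4])$ to $u(v)=K_kv-\log I_0(2K_kR\sqrt v)$. We have $u''>0$ by \eqref{eq:product}, and $u'(R_k^2)=0$ by \eqref{eq:R}. Therefore
\begin{equation}\label{eq:convex}
c\le u_N''\le C,\qquad u_N'(v_N)=0\ \text{ for some }v_N\to R_k^2\in(0,1).
\end{equation}
It follows that $\pi(|v-v_N|>\delta)\le Ce^{-cN\delta^2}$. With \eqref{eq:yM}, this proves (i) at level $k$. It also shows that $\psi-\hat\Phi\to0$ in probability, and that
\begin{equation}\label{eq:bad}
\mu_k\big(|\hat M|<R_k/2\big)\le Ce^{-cN}.
\end{equation}

Call $y$ \emph{typical} if it is real and positive and $|y^2-v_N|\le N^{-1/4}$. Put
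\[
x=x_k,\qquad q(\alpha)=\frac{e^{x\cos\alpha}}{I_0(x)},\qquad \kappa=1-I_0(x)^{-2}.
\]
Note that $\ell(q)=1$, $\ell(1/q)=I_0(x)^2$ and $D_k^2=D^2/\kappa$. By (i), uniformly over typical $y$,
\begin{equation}\label{eq:qy}
q_y-q(\Phi)\to0\quad\text{in $\mu$-probability}.
\end{equation}

\subsection{The fast modes}
Let $F\in\cH_m$ be a smooth function at level $k$, and put $g(y)=\bQ^y(F)$. By rotation, $g(y)=e^{im\psi}\gamma(v)$ for some function $\gamma$. The derivative of $g$ in a unit direction $e\in\bbC$ is
\begin{equation}\label{eq:dg}
\partial_eg(y)=2K\,\bQ^y\Big(F\sum_b\big\langle e,M(\theta^b)-\mu^y(M)\big\rangle\Big).
\end{equation}
The sum is centered and has variance at most $N$. By \eqref{eq:cond},
\[
4v|\gamma'(v)|^2\le CN\Var_{\bQ^y}(F)\le C\,\bQ^y(|\nabla_kF|^2).
\]
Lemma~\ref{lem:radial} now gives $\Var_\pi(\gamma)\le C\cE_k(F)/N$. Using \eqref{eq:cond} once more, we obtain
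\begin{equation}\label{eq:project}
\bQ\big(|F-g|^2\big)+\bQ\big(|g-\pi(\gamma)e^{im\psi}|^2\big)\le\frac CN\cE_k(F),
\end{equation}
with $C$ independent of $m$. On the kernel of the linear form $F\mapsto\pi(\gamma)$ we thus have $\cE_k(F)\ge cN\mu_k(|F|^2)$. The min-max principle gives (ii).

\subsection{The slow eigenvalues}
We may assume that $m\ge1$.

\medskip\noindent\textbf{Upper bound.}
Let $w(\alpha)=\sum_{j=1}^na_j\sin(j\alpha)$ be a real trigonometric polynomial with $\ell(qw')=1$. With $r_j=\ell(q\cos(j\,\cdot))$, this condition reads $\sum_jja_jr_j=1$. Let $\chi$ be a smooth function that vanishes near $0$ and equals $1$ on $[r_1/2,\infty)$. For $z\in\bbC^n$ put $\omega=z_1/|z_1|$ and
\[
G(z)=\chi(|z_1|)\,\omega\exp\Big(i\sum_ja_j\Im(z_j\bar\omega^j)\Big).
\]
The function $G$ is smooth. At $z^*=(r_1,\dots,r_n)$ it equals $1$, and its differential is
\[
i\,\frac{\Im\mathrm dz_1}{r_1}\Big(1-\sum_jja_jr_j\Big)+i\sum_ja_j\Im\mathrm dz_j
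=i\sum_ja_j\Im\mathrm dz_j .
\]
Put $Z_j=N^{-1}\sum_bQ_j(\theta^b)$ and $F=G(Z_1,\dots,Z_n)^m$. Then $F\in\cH_m$. Since the $Z_j$ are bounded, \eqref{eq:grad} gives
\begin{equation}\label{eq:UI}
|\nabla_kF|^2\le\frac CN\sum_b\sum_{j\le n}|\nabla Q_j(\theta^b)|^2 .
\end{equation}
Under $\mu_k$ and under each $\bQ^y$, the law of $\theta^b$ is at most $C\mu$. So the right side of \eqref{eq:UI} is uniformly integrable under these measures.

For typical $y$, the law of large numbers, (iii) and \eqref{eq:qy} show that $Z\to z^*$ in $\bQ^y$-probability. By uniform integrability we may replace the differential of $G^m$ at $Z$ by its value at $z^*$. Lemma~\ref{lem:chain} then gives
\[
\bQ^y(|\nabla_kF|^2)=m^2\mu^y\Big(\Big|\sum_ja_j\Im\nabla Q_j\Big|^2\Big)+o(1)
\longrightarrow m^2D^2\ell(qw'^2).
\]
The left side depends only on $|y|$ and is bounded for $|y|\le2$. Hence $\cE_k(F)\to m^2D^2\ell(qw'^2)$, while $\mu_k(|F|^2)\to1$.

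The function $\phi=\kappa^{-1}\big(1-I_0(x)^{-2}/q\big)$ is even and satisfies $\ell(\phi)=0$, $\ell(q\phi)=1$ and $\ell(q\phi^2)=1/\kappa$. It can therefore be approximated uniformly by admissible derivatives $w'$. So for each $\gep>0$ there is a sequence $F\in\cH_m$ such that
\begin{equation}\label{eq:trial}
\mu_k(|F|^2)\to1,\qquad \limsup\cE_k(F)\le m^2D_k^2+\gep,
\end{equation}
and $|\nabla_kF|^2$ is uniformly integrable. In particular $\limsup\hat\lambda_m\le m^2D_k^2/2$.

Now apply \eqref{eq:project} to $F=\hat Q_m$. Its right side tends to zero, so $|\pi(\gamma)|\to1$. After multiplying $\hat Q_m$ by a constant of modulus one, we get $\hat Q_m-e^{im\hat\Phi}\to0$ in $L^2(\mu_k)$.

\medskip\noindent\textbf{Lower bound.}
For typical $y$ put $S=2Ky\Im M$. By reflection symmetry, $\mu^y(S)=0$. We claim that, uniformly in typical $y$ and in smooth $f$,
\begin{equation}\label{eq:dual}
|\mu^y(fS)|\le\Big(\frac{\sqrt\kappa}D+o(1)\Big)\mu^y(|\nabla f|^2)^{1/2}.
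\end{equation}
Let $p(\alpha)=\sum_jp_je^{ij\alpha}$ be a real trigonometric polynomial, and define
\[
J=p_0V+\sum_{j\ne0}\frac{p_j}{ij}\nabla Q_j,\qquad
B=\sum_{j\ne0}\frac{2\lambda_jp_j}{ij}Q_j .
\]
By Lemma~\ref{lem:chain} we have the exact identity $\mu(J\cdot\nabla f)=\mu(Bf)$. By the same lemma, (iii) and \eqref{eq:qy}, the three differences
\[
J-p(\Phi)V,\qquad B+D^2p'(\Phi),\qquad Sq_y+q'(\Phi)
\]
tend to zero in $L^2(\mu)$. Write
\[
\mu^y(fS)=D^{-2}\mu(J\cdot\nabla f)+\mu\big(f\,(Sq_y-D^{-2}B)\big).
\]
The function $Sq_y-D^{-2}B$ has mean zero under $\mu$. By \eqref{eq:unit}, the second term is at most $C(\|p'-q'\|_\infty+o(1))\,\mu^y(|\nabla f|^2)^{1/2}$ in modulus. The first is at most
\[
D^{-2}\mu(|J|^2/q_y)^{1/2}\,\mu^y(|\nabla f|^2)^{1/2},
\]
and $\mu(|J|^2/q_y)\to D^2\ell(p^2/q)$. Now let $p$ approach $q-I_0(x)^{-2}$ in $C^1$. Since $\ell\big((q-I_0(x)^{-2})^2/q\big)=\kappa$, this proves \eqref{eq:dual}.

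Take $F=\hat Q_m$. At a typical $y$, \eqref{eq:dg} gives
\[
img(y)=\partial_\psi g(y)=\sum_b\bQ^y\big(FS(\theta^b)\big).
\]
We apply \eqref{eq:dual} in each variable $\theta^b$, and then use Cauchy--Schwarz and \eqref{eq:grad}. This yields
\[
m^2|g(y)|^2\le\big(D_k^{-2}+o(1)\big)\,\bQ^y(|\nabla_kF|^2).
\]
Integrate against $\pi$ over $|v-v_N|\le N^{-1/4}$. By \eqref{eq:project} the left side tends to $m^2$. Hence $\liminf\hat\lambda_m\ge m^2D_k^2/2$, and (iii) is proved.

\medskip\noindent\textbf{Uniform integrability.}
Decompose the function in \eqref{eq:trial} as $F=\beta\hat Q_m+F^\perp$, with $F^\perp$ orthogonal to $\hat Q_m$. By (ii), $F^\perp\to0$ in $L^2$, so $|\beta|\to1$. By (iii),
\[
\limsup\cE_k(F^\perp)=\limsup\big(\cE_k(F)-2\hat\lambda_m|\beta|^2\big)\le\gep .
\]
Since $|\nabla_kF|^2$ is uniformly integrable and $\gep$ is arbitrary, (iv) follows.

\subsection{Smoothing}
Write $P_t=e^{tL_k}$, and let $T$ be given by (v) at level $k-1$. In the block time of level $k-1$, an isolated $k$-block consists of $N$ sub-blocks forced by $K\hat M$. Without the forcing, their joint law at time $2T$ is at most $C^N\mu^{\otimes N}\le e^{CN}\mu_k$, for any starting point. Fact (F4), with $A=NK^2$, therefore gives
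\begin{equation}\label{eq:crude}
\|P_{2T/N}\|_{L^2(\mu_k)\to L^\infty}\le e^{CN}.
\end{equation}
Let $\Pi$ be the average over rotations, that is, the orthogonal projection on $\cH_0$. By (ii) and \eqref{eq:crude},
\[
\|P_{t+2T/N}\Pi f-\mu_k(f)\|_\infty\le e^{CN-cNt}\|f\|_{L^2(\mu_k)}.
\]
So there is $t_1$, independent of $N$, with $\|P_{t_1}\Pi\|_{L^2\to L^\infty}\le2$. By self-adjointness, $\|P_{2t_1}\Pi\|_{L^1\to L^\infty}\le4$.

It remains to treat the global phase. The process $\theta(s)+\alpha s/t$ solves the same equation as $\theta(s)$, with the extra drift $\alpha/t$ on every site. Fact (F4) applies with $A=\alpha^2/t^2$ and gives the shift Harnack inequality (see \cite{Wang})
\[
|P_tf|^2\le e^{\alpha^2/t}\,P_t\big(|f|^2(\cdot+\alpha)\big).
\]
We take $t=2t_1$ and average $\alpha$ over one period. The result is $|P_tf|^2\le CP_t\Pi|f|^2\le C\mu_k(|f|^2)$. This is (v), and Proposition~\ref{prop:spectral} is proved. \qed

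\section{Dynamics of the block phases}\label{sec:dynamics}
We prove Proposition~\ref{prop:dynamics}. In this section $\mu,\nabla,R,D,M,\Phi,\lambda_m,Q_m,V$ refer to level $k$. Lemma~\ref{lem:chain} and the bound on $\|Q_m\|_\infty$ hold at this level, by Proposition~\ref{prop:spectral}. Fix $0<\delta<T$, and let $\theta(t)$ be one of the $N$ blocks. All the estimates are uniform in the choice of this block.

\subsection{Comparison with equilibrium}
Let $\bP^{\rm eq}$ be the law of an isolated block started from $\mu$.

\begin{lemma}\label{lem:contig}
Let $A_N$ be events that depend on $(\theta(t))_{t\in[\delta,T]}$. If $\bP^{\rm eq}(A_N)\to0$, then $\bP(A_N)\to0$. The processes $M(\theta(\cdot))$ and $\hat M$ are tight in $C([\delta,T])$. For each $t>0$,
\begin{equation}\label{eq:replace}
\bE\big|M(\theta(t))-Re^{i\Phi(\theta(t))}\big|+\bE\big|Q_m(\theta(t))-e^{im\Phi(\theta(t))}\big|\to0 .
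\end{equation}
\end{lemma}

\begin{proof}
For an isolated block, the first assertion follows from the Markov property at time $\delta$ and Definition~\ref{def:relax}(a). It extends to the forced block by (F4), since $h$ is bounded. Then \eqref{eq:replace} follows from Proposition~\ref{prop:spectral}(i) and (iii).

Under $\bP^{\rm eq}$ the process $M(\theta(\cdot))$ is tight, by \eqref{eq:LZ} and Kolmogorov's criterion. The first assertion transfers this to $\bP$. Finally, the modulus of continuity of $\hat M$ is at most the average of the moduli of the bounded processes $M(\theta^b(\cdot))$.
\end{proof}

\subsection{Averaging the forcing}
\begin{lemma}\label{lem:average}
For each $m$ and all $t\in[\delta,T]$,
\begin{multline}\label{eq:closed}
Q_m(\theta(t))=Q_m(\theta(\delta))+\cM_m(t)+\mathrm{err}(t)\\
+\frac{D^2}2\int_\delta^t\big[-m^2Q_m+mR\,(hQ_{m-1}-\bar hQ_{m+1})\big]\dd s,
\end{multline}
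where $\bE\sup_{[\delta,T]}|\mathrm{err}|\to0$ and $\cM_m$ is a martingale with $\bE|\cM_m(T)|^2\le C$. The martingales of distinct blocks are orthogonal.
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{eq:forcing},
\[
\dd Q_m=\Big(-\lambda_mQ_m+\tfrac12\bar h\,\nabla M\cdot\nabla Q_m+\tfrac12h\,\nabla\bar M\cdot\nabla Q_m\Big)\dd t+\dd\cM_m .
\]
The martingale involves only the Brownian motions of the block, and its bracket is $\int|\nabla Q_m|^2\dd t$. Since $Q_m$, $h$ and $\nabla M$ are bounded, the drift of $|Q_m|^2$ is at least $\frac12|\nabla Q_m|^2-C$. Hence
\begin{equation}\label{eq:energy}
\bE\int_0^T|\nabla Q_m(\theta(s))|^2\dd s\le C,
\end{equation}
which gives the bound on $\cM_m$.

The function $\nabla M\cdot\nabla Q_m$ belongs to $\cH_{m+1}$. Write it as $\beta Q_{m+1}+g$, with $g$ orthogonal to $Q_{m+1}$. By Lemma~\ref{lem:chain}, both $\bar Q_{m+1}\nabla Q_m$ and $-m\nabla Q_{-1}$ equal $ime^{-i\Phi}V+o(1)$ in $L^2(\mu)$. So
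\[
\beta=-m\,\mu(\nabla M\cdot\nabla Q_{-1})+o(1)=-2m\lambda_1\mu(MQ_{-1})+o(1)\longrightarrow-mD^2R .
\]

We show that $g$ does not contribute. Its norm in $L^2(\mu)$ is bounded, so Proposition~\ref{prop:spectral}(ii) gives
\[
\bE^{\rm eq}\Big|\int_s^tg(\theta(u))\dd u\Big|^2\le\frac{C(t-s)}N .
\]
By Lemma~\ref{lem:contig}, for fixed $\delta\le s<t\le T$ this integral tends to zero in $\bP$-probability. By \eqref{eq:energy}, the variable $Y=(\int_\delta^T|g|^2\dd u)^{1/2}$ satisfies $\bE Y^2\le C$. So the convergence also holds in $L^1(\bP)$.

Let $(t_j)$ be a partition of $[\delta,T]$ of mesh $\gep$, and put $h^\gep=h(t_j)$ on $[t_j,t_{j+1})$. Then
\[
\sup_{t\le T}\Big|\int_\delta^t\bar hg\dd u\Big|
\le Y\Big(\int_\delta^T|h-h^\gep|^2\dd u\Big)^{1/2}+C\sqrt\gep\,Y+C\sum_j\Big|\int_{t_j}^{t_{j+1}}g\dd u\Big| .
\]
By \eqref{eq:h} and the tightness of $\hat M$, the expectation of the right side vanishes as $N\to\infty$ and then $\gep\to0$.

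Complex conjugation, with $-m$ in place of $m$, shows in the same way that $\nabla\bar M\cdot\nabla Q_m$ may be replaced by $mD^2RQ_{m-1}$. Since $\lambda_m\to D^2m^2/2$, we obtain \eqref{eq:closed}.
\end{proof}

\subsection{Identification of the limit}
\begin{proof}[Proof of Proposition~\ref{prop:dynamics}]
Put $Z_m(t)=N^{-1}\sum_bQ_m(\theta^b(t))$, and average \eqref{eq:closed} over the blocks. The averaged martingale has variance $O(1/N)$. So, up to an error that vanishes uniformly, $Z_m$ is bounded and Lipschitz on $[\delta,T]$. Hence the family $(Z_m)_m$ is tight. By \eqref{eq:replace}, $\hat M(t)-RZ_1(t)\to0$ in $L^1$ for each $t>0$.

Let $(\zeta_m(t))_{t>0}$ be a limit point. After the time change $t\mapsto t/D^2$ it solves \eqref{eq:Fourier}, with $a=K_{k+1}R^2$. By \eqref{eq:replace} and continuity in $t$, the $\zeta_m(t)$ are the Fourier coefficients of a probability measure. Each $\zeta_m$ is Lipschitz, so it extends to $t=0$.

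We identify the initial value. If $k=0$, then $Z_m(0)\to\int e^{im\theta}\dd\rho$ and $\bE|Z_m(t)-Z_m(0)|\le C\sqrt t$ for $t\le1$. If $k\ge1$, then by (F4) and Pinsker's inequality the law of $\theta^b(t)$ is within $C\sqrt t$ of $\nu_t$ in total variation. So Definition~\ref{def:relax}(b) gives
\begin{equation}\label{eq:start}
\lim_{t\downarrow0}\limsup_N\max_b\bE\big|M(\theta^b(t))-Re^{i\Phi_*}\big|=0,
\end{equation}
and $\zeta_m(0)=e^{im\Phi_*}$. In both cases, the uniqueness in Proposition~\ref{prop:MV} yields $\zeta_m(t)=z_m(D^2t)$. Since $\hat M$ is tight, the first assertion follows.

Let now $k\ge1$. By symmetry $Rz_1(D^2t)=R_{k+1}(t)e^{i\Phi_*}$ for some function $R_{k+1}(t)>0$. By Lemma~\ref{lem:contig}, every limit point of $M(\theta^1(\cdot))$ has the form $Re^{i\Phi(\cdot)}$, with $\Phi$ continuous. We pass to the limit in \eqref{eq:closed}, using \eqref{eq:replace} and the $L^2$ bound on $\cM_m$. For each trigonometric polynomial $\varphi$ we find that
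\[
\varphi(\Phi(t))-\int_\delta^t\Big[\frac{D^2}2\varphi''(\Phi)+K_{k+1}D^2R\,R_{k+1}(s)\sin(\Phi_*-\Phi)\,\varphi'(\Phi)\Big]\dd s
\]
is a martingale on $[\delta,T]$. This is the martingale problem of \eqref{eq:SDE}, whose coefficients are bounded and Lipschitz in $\Phi$. By \eqref{eq:start}, $\Phi(\delta)\to\Phi_*$ in probability as $\delta\downarrow0$. This determines the law of $\Phi$. Its marginals and $p_{D^2t}$ solve the same linear Fokker--Planck equation with the same initial value, so they coincide.
\end{proof}

\section{Approaching local equilibrium}\label{sec:approach}
We prove Proposition~\ref{prop:approach}, with the notation of Section~\ref{sec:spectral}. We write $H(\nu|\nu')$ for relative entropy, $H(\nu)=H(\nu|\mu_k)$, and $\bar\nu$ for the average of $\nu$ over rotations. Since the density of $\bar\nu$ is invariant under rotations,
\begin{equation}\label{eq:split}
H(\nu)=H(\nu|\bar\nu)+H(\bar\nu).
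\end{equation}
The first term concerns the global phase and is at most logarithmic in $N$. The second decays on the time scale of level $k-1$.

\subsection{Two entropy bounds}
\begin{lemma}\label{lem:phase}
For any initial law, the law $\nu_t$ of an isolated $k$-block at block time $t\le1$ satisfies
$H(\nu_t|\bar\nu_t)\le C+\frac12\log(1/t)$.
\end{lemma}

\begin{proof}
Let $\nu_t^\alpha$ be $\nu_t$ rotated by $\alpha$. It is the law at time $t$ of the block with the extra drift $\alpha/t$. By (F4), $H(\nu_t|\nu_t^\alpha)\le\alpha^2/(2t)$. Let $\sigma$ be the average of $\nu_t^\alpha$ over $|\alpha|\le\sqrt t$. By convexity $H(\nu_t|\sigma)\le1/2$. The lemma follows, because $\bar\nu_t\ge c\sqrt t\,\sigma$.
\end{proof}

\begin{lemma}\label{lem:LSI}
Let $\nu=f\mu_k$ be a probability with $f$ smooth, positive and invariant under rotations. Put $I(\nu)=N^{-1}\mu_k(|\nabla_kf|^2/f)$. Then
\[
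H(\nu)\le C\Big(I(\nu)+1+N\nu\big(|\hat M|<R_k/2\big)\Big).
\]
\end{lemma}

\begin{proof}
The quantities $\bQ^y(f)$ and $\Ent_{\bQ^y}(f)$ depend only on $v=|y|^2$. We call them $\gamma(v)$ and $\xi(v)$. By (F1) and the chain rule for entropy,
\[
H(\nu)\le2\Ent_{\bQ}(f)=2\pi(\xi)+2\Ent_\pi(\gamma).
\]
By \eqref{eq:cond}, $\pi(\xi)\le CI(\nu)$.

The sum in \eqref{eq:dg} has $N$ independent, bounded and centered terms. Hoeffding's inequality and (F5) give
\begin{equation}\label{eq:T1}
4v\,\gamma'(v)^2\le CN\gamma(v)\xi(v).
\end{equation}
Let $0\le\chi\le1$ be a smooth function that vanishes on $[0,R_k^2/32]$ and equals $1$ on $[R_k^2/16,4]$. The functional $\Ent_\pi$ is convex and homogeneous, so
\[
\Ent_\pi(\gamma)\le\Ent_\pi(\chi^2\gamma)+\Ent_\pi\big((1-\chi^2)\gamma\big).
\]
By \eqref{eq:convex}, (F3) and \eqref{eq:T1},
\[
\Ent_\pi(\chi^2\gamma)\le\frac CN\,\pi\Big(\big|(\chi\sqrt\gamma)'\big|^2\Big)\le\frac CN+C\pi(\xi).
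\]
Since $\bQ^y\le e^{CN}\mu_k$, we have $\gamma\le e^{CN}$. Therefore
\[
\Ent_\pi\big((1-\chi^2)\gamma\big)\le1+CN\,\bQ\big(f\,\mathbf 1_{\{|y|\le R_k/4\}}\big).
\]
By \eqref{eq:yM}, the last expectation is at most $2\nu(|\hat M|<R_k/2)+Ce^{-cN}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approach}}
We use the time $\tau=Nt$, which is the block time of level $k-1$. Let $\nu(\tau)$ be the law of the isolated $k$-block. Then $\bar\nu(\tau)$ solves the same Fokker--Planck equation, so
$\frac{\mathrm d}{\mathrm d\tau}H(\bar\nu(\tau))=-\frac12I(\bar\nu(\tau))$ for $\tau>0$. By Lemma~\ref{lem:LSI}, for any initial law,
\begin{equation}\label{eq:Gronwall}
\frac{\mathrm d}{\mathrm d\tau}H(\bar\nu(\tau))\le-cH(\bar\nu(\tau))+C+CN\,\nu(\tau)\big(|\hat M|<R_k/2\big).
\end{equation}
Fix a small $\gep>0$. The constants $c,C$ below do not depend on $\gep$.

\medskip\noindent\textbf{First step: small entropy per sub-block.}
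Start from $\rho^{\otimes N^k}$. Since level $k-1$ relaxes, Proposition~\ref{prop:dynamics} applies to the $N$ sub-blocks. For each $\tau>0$, it shows that $\hat M(\tau)$ converges in probability to a deterministic value. By Proposition~\ref{prop:MV}, this value tends to $R_ke^{i\Phi_*}$ as $\tau\to\infty$.

Hence there is $\tau_0$ such that the probability in \eqref{eq:Gronwall} tends to zero for every $\tau\ge\tau_0$. Increasing $\tau_0$ if necessary, we also have $H(\nu(\tau_0))\le CN$ by \eqref{eq:crude}. We integrate \eqref{eq:Gronwall} and use bounded convergence, \eqref{eq:split} and Lemma~\ref{lem:phase}. This gives
\[
\limsup_N\frac1NH(\nu(\tau))\le Ce^{-c(\tau-\tau_0)},\qquad\tau\ge\tau_0 .
\]
We can therefore choose $\tau_\gep$, independent of $N$, such that for large $N$
\begin{equation}\label{eq:warm}
H(\nu(\tau_\gep))\le\gep^2N,\qquad \bE\big|\hat M(\tau_\gep)-R_ke^{i\Phi_*}\big|\le\gep .
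\end{equation}

\medskip\noindent\textbf{Second step: decay of the entropy.}
Let $f$ be the density of $\nu(\tau_\gep)$ with respect to $\mu_k$. By \eqref{eq:warm} and Markov's inequality, the event $\{f>e^{\gep N}\}$ has probability at most $(\gep^2N+1)/(\gep N)\le2\gep$. We condition on its complement and restart the clock at $\tau_\gep$. Let $\nu'(\tau)$ and $\bE'$ refer to the conditioned process.

The density of $\nu'(\tau)$ is at most $2e^{\gep N}$ at $\tau=0$, and hence at all times. If $\gep$ is small enough, \eqref{eq:bad} shows that the last term of \eqref{eq:Gronwall} is bounded, uniformly in $\tau$. With \eqref{eq:split} and Lemma~\ref{lem:phase} we obtain $H(\nu'(0))\le\gep N+1$ and
\begin{equation}\label{eq:decay}
H(\nu'(\tau))\le\gep Ne^{-c\tau}+C+\tfrac12\log(N/\tau),\qquad0<\tau\le N .
\end{equation}

Fix $t\in(0,1/2]$ and put $\tau_*=Nt-\tau_\gep$. By \eqref{eq:decay}, $H(\nu'(\tau_*))$ is bounded in $N$. If $\mu_k(A_N)\to0$, then (F5) gives $\nu'(\tau_*)(A_N)\to0$, so $\limsup\nu_t(A_N)\le2\gep$. Since $\gep$ is arbitrary, Definition~\ref{def:relax}(a) holds for $t\le1/2$. It extends to larger $t$ by the Markov property and the invariance of $\mu_k$.

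\medskip\noindent\textbf{Third step: the phase does not move.}
Cut $[0,\tau_*]$ at the times $1,2,4,\dots$, and apply Lemma~\ref{lem:move} on each window. A window that starts at $2^j$ lasts at most $2^j/N$ in block time. By \eqref{eq:decay},
\begin{align*}
\bE'\big|\hat M(\tau_*)-\hat M(0)\big|
&\le C\sqrt\gep+o(1)+C\sum_{1\le2^j\le Nt}\Big[\gep\,2^je^{-c2^j}+\frac{2^j}N\log\frac N{2^j}\Big]^{1/2}\\
&\le C\sqrt\gep+C\sqrt{t\log(1/t)}+o(1).
\end{align*}
We add \eqref{eq:warm} and the contribution $O(\gep)$ of the discarded event, and let $\gep\to0$. This gives
\[
\limsup_N\nu_t\big(|\hat M-R_ke^{i\Phi_*}|\big)\le C\sqrt{t\log(1/t)},
\]
which implies Definition~\ref{def:relax}(b). Proposition~\ref{prop:approach} is proved. \qed

\section{Estimates on the renormalization map}\label{sec:map}

\subsection{General couplings}
\begin{proof}[Proof of Proposition~\ref{prop:classes}]
If $R_k>0$, then $x_k=2K_kR_{k-1}^2\Psi(x_k)$. The Bessel equation gives $\Psi'=1-\Psi/x-\Psi^2$. Hence
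\[
R_{k-1}^2-R_k^2=\frac{\Gamma(x_k)}{K_k},\qquad
\Gamma(x):=\frac{x(1-\Psi(x)^2)}{2\Psi(x)}=\frac12\Big(1+\frac{x\Psi'(x)}{\Psi(x)}\Big).
\]
We have $\Psi'>0$, since it is a variance, and $(\Psi/x)'<0$ by \eqref{eq:product}. So $1/2<\Gamma<1$, which is \eqref{eq:loss}.

Put $\sigma_k=\sum_{l>k}K_l^{-1}$. Suppose that $R_n^2\ge\sigma_n$ for some $n$. Then $K_{n+1}R_n^2>1$, so $R_{n+1}>0$, and \eqref{eq:loss} gives $R_{n+1}^2-\sigma_{n+1}>R_n^2-\sigma_n\geq0$. By induction $R_\infty>0$. The case $n=0$ is the first criterion. Conversely, if all the $R_k$ are positive, summing \eqref{eq:loss} gives $\sigma_0<2$. This is the second criterion.

Every sequence with $K_1=1$ is in class (1), and its sum $\sigma_0$ can be any number larger than $1$. So the first constant is optimal.

For the second, fix $\sigma<2$ and $\Gamma_0\in(1/2,1/\sigma)$, and take $K_1=\dots=K_n=n/\sigma$. Since $\Psi(x)=1-1/(2x)+O(x^{-2})$, we have $\Gamma(x)\to1/2$ as $x\to\infty$. So for large $n$, the bound $R_{k-1}^2\ge1-\sigma\Gamma_0$ implies $R_k>0$ and $\Gamma(x_k)\le\Gamma_0$. By induction, $R_k^2\ge1-k\sigma\Gamma_0/n$ for $k\le n$. Now choose the remaining couplings with $\sigma_n\le1-\sigma\Gamma_0$. The sequence is then in class (3), and $\sigma_0>\sigma$.
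\end{proof}

\subsection{Geometric couplings}
\begin{proof}[Proof of Proposition~\ref{prop:geometric}]
The effective couplings $a_k=K_kR_{k-1}^2$ satisfy $a_1=K$ and $a_{k+1}=\alpha\,r(a_k)^2a_k$. The function $r$ is strictly increasing on $[1,\infty)$, and $r(K_c)=\alpha^{-1/2}$.

If $K=K_c$, then $a_k=K_c$ and $x_k=x$ for all $k$, which gives the stated formulas. If $K<K_c$, then $a_k$ decreases at least geometrically, so $a_k\le1$ for some $k$. If $K>K_c$, then $a_k$ grows at least geometrically. By \eqref{eq:loss} we have $1-r(a_k)^2<1/a_k$, so $R_\infty^2=\prod_kr(a_k)^2>0$.
\end{proof}

\appendix

\section{Functional inequalities and changes of measure}\label{app:tools}
We use the following standard facts. For (F1)--(F3) see \cite[Chapters 4 and 5]{BGL}.

\begin{enumerate}
\item[(F1)] If $\mu'\le A\mu$, then $\Var_{\mu'}\le A\Var_\mu$ and $\Ent_{\mu'}\le A\Ent_\mu$. Poincar\'e and logarithmic Sobolev inequalities pass to product measures with the same constant.
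\item[(F2)] Suppose that a symmetric diffusion semigroup on a probability space satisfies a Poincar\'e inequality and $\|P_T\|_{L^2\to L^4}\le A$. Then it satisfies a logarithmic Sobolev inequality, whose constant depends only on $T$, $A$ and the Poincar\'e constant.
\item[(F3)] If $\pi\propto e^{-U}$ on an interval and $U''\ge A>0$, then $\Ent_\pi(f^2)\le(2/A)\,\pi(f'^2)$.
\item[(F4)] Suppose that the Brownian motion $W$ driving a well-posed equation is replaced by $W+\int u\dd s$, with $u$ adapted and $|u|^2\le A$. Let $\bP$ and $\bP'$ be the two laws of the solution on $[0,t]$, in either order. By Girsanov's theorem,
\[
|\bE F|^2\le e^{At}\,\bE'|F|^2,\qquad H(\bP|\bP')\le At/2 .
\]
In block time, each of the $N^k$ sites of a $k$-block has noise $N^{k/2}\mathrm dW_\eta$. An extra drift bounded by $B$ on every site thus corresponds to $A=B^2$.
\item[(F5)] One has $\nu(X)\le H(\nu|\mu)+\log\mu(e^X)$. In particular,
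\[
\nu(A)\le\frac{H(\nu|\mu)+\log2}{\log(1/\mu(A))} .
\]
If $\mu(e^{\lambda X})\le e^{\lambda^2s/2}$ for all real $\lambda$, then
\[
|\nu(X)|^2\le2sH(\nu|\mu),\qquad \nu(|X|)^2\le2s\big(H(\nu|\mu)+\log2\big).
\]
\end{enumerate}

The next lemma uses the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{lem:move}
For an isolated $k$-block in block time, a unit vector $e\in\bbC$ and $\lambda\in\bbR$,
\begin{equation}\label{eq:LZ}
\bE^{\rm eq}\exp\big(\lambda\langle e,M(t)-M(0)\rangle\big)\le e^{\lambda^2t/2}.
\end{equation}
If the block starts from a law $\nu$, then
\[
\bE|M(t)-M(0)|\le C\sqrt{t\,\big(1+H(\nu|\mu_k)\big)} .
\]
\end{lemma}

\begin{proof}
Apply It\^o's formula to $f=\langle e,M\rangle$ along the stationary process and along its time reversal, which has the same law. The two drift terms are equal. Subtracting, we get $f(\theta(t))-f(\theta(0))=\frac12(\cM-\cM')$, where $\cM$ and $\cM'$ are terminal values of martingales. Their brackets are at most $t$, because $|\nabla_kf|\le1$. The Cauchy--Schwarz inequality gives \eqref{eq:LZ}.

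The law of the path started from $\nu$ has relative entropy $H(\nu|\mu_k)$ with respect to $\bP^{\rm eq}$. The second assertion follows from (F5).
\end{proof}

\section{The radial Poincar\'e inequality}\label{app:radial}
\begin{lemma}\label{lem:radial}
The measure $\pi$ of Section~\ref{sec:HS} satisfies
$\Var_\pi(\gamma)\le\frac CN\,\pi\big(v|\gamma'|^2\big)$.
\end{lemma}

\begin{proof}
Write $\pi(v)$ for the density. By Muckenhoupt's criterion \cite{Muckenhoupt}, applied on each side of $v_N$,
\[
\pi\big(|\gamma-\gamma(v_N)|^2\big)\le4\max(B_-,B_+)\,\pi\big(v|\gamma'|^2\big),
\]
where
\[
B_-=\sup_{0<v<v_N}\pi([0,v])\int_v^{v_N}\frac{\mathrm ds}{s\pi(s)},\qquad
B_+=\sup_{v_N<v<4}\pi([v,4])\int_{v_N}^v\frac{\mathrm ds}{s\pi(s)} .
\]
Let $v<v_N$ and $\Delta=v_N-v$. By \eqref{eq:convex}, $|u_N(s)-u_N(v)|\ge c\Delta|s-v|$ for $s\in[0,v_N]$, and $u_N$ decreases on this interval. Therefore
\[
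\pi([0,v])\le\pi(v)\min\Big(v,\frac C{N\Delta}\Big),\qquad
\int_v^{v_N}\frac{\mathrm ds}{s\pi(s)}\le\frac1{v\pi(v)}\min\Big(\Delta,\frac C{N\Delta}\Big).
\]
The product is at most $C/(N\Delta)$, and also at most $C/(Nv)$. Since $\max(v,\Delta)\ge v_N/2$, we get $B_-\le C/N$.

For $v>v_N$ and $\Delta=v-v_N$, the two factors in $B_+$ are at most $C\pi(v)/(N\Delta)$ and $\Delta/(v_N\pi(v))$. So $B_+\le C/N$.
\end{proof}

\end{document}
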